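\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\To}{\longrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Short proofs on projective Banach lattices]{Short proofs of three theorems on projective Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez Abell\'an: in a projective Banach lattice, a bounded sequence that some lattice homomorphism sends to the basis of $c_0$ has an $\ell_1$-subsequence; projectivity of $FBL[E]$ forces $E$ to have the Schur property; and $C(K)$ is projective exactly when $K$ is an absolute neighbourhood retract. The first two follow from a single lifting into a lattice of functions of bounded variation. The third is obtained by working inside a principal ideal. No description of free Banach lattices is needed.
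\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

This note concerns projective Banach lattices, a class introduced by B. de Pagter and A. W. Wickstead \cite{dPW15}. We follow the terminology of \cite{AMR20}. Scalars are real, and compact spaces are Hausdorff.

\begin{defn}
Given $\lambda>1$, we call a Banach lattice $P$ \textit{$\lambda$-projective} if the following holds for each quotient map $Q\colon X\To X/J$ of a Banach lattice by a closed ideal: any lattice homomorphism $T\colon P\To X/J$ can be written as $T=Q\circ\hat T$, with $\hat T\colon P\To X$ a lattice homomorphism of norm at most $\lambda\norm{T}$. We call $P$ \textit{$\infty$-projective} if this is true for some $\lambda>1$, and \textit{$1^+$-projective} if it is true for all $\lambda>1$.
\end{defn}

By the open mapping theorem, lattice homomorphisms defined on an $\infty$-projective lattice lift through every surjective lattice homomorphism between Banach lattices.

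The free Banach lattice $FBL[E]$ over a Banach space $E$ was constructed in \cite{ART18}. We only need its defining property: there is a linear isometry $\phi\colon E\To FBL[E]$ such that each operator from $E$ into a Banach lattice has the form $T\circ\phi$ for a unique lattice homomorphism $T$ on $FBL[E]$, of the same norm.

Our purpose is to give simpler proofs of the three theorems of A. Avil\'es, G. Mart\'inez-Cervantes and J. D. Rodr\'iguez Abell\'an in \cite{AMR20}, in their full generality. The first one is a strong form of the fact that $c_0$ is not projective \cite{AMR19}. We write $(e_n)$ for the unit vectors of $c_0$, and by an \textit{$\ell_1$-sequence} we mean a sequence equivalent to the unit vector basis of $\ell_1$.

\begin{thm}\label{thmL1}
Let $X$ be an $\infty$-projective Banach lattice and $T\colon X\To c_0$ a lattice homomorphism. If $(u_n)$ is bounded in $X$ and $Tu_n=e_n$ for all $n$, then some subsequence of $(u_n)$ is an $\ell_1$-sequence.
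\end{thm}

The second one restricts the Banach spaces that can generate a projective lattice.

\begin{thm}\label{thmSchur}
A Banach space $E$ for which $FBL[E]$ is $\infty$-projective has the Schur property, that is, its weakly null sequences are norm null.
\end{thm}

In \cite{AMR20}, Theorem~\ref{thmL1} is proved by lifting $T$ to a free Banach lattice over a set, through a quotient map built in \cite{AMR19}. The formula for the free norm and two successive extractions, governed by a double array of error terms, then give an $\ell_1$-estimate. To pass to Theorem~\ref{thmSchur}, the space $E$ is embedded in some $C([-1,1]^\Gamma)$, and theorems of Mibu, Sobczyk and Kadets--Pe\l czy\'nski are applied.

In Section~\ref{secSchur} we lift $T$ instead to a lattice of functions $y(n,k)$ of two integers $n\leq k$, normed by their total variation. Letting $k\to\infty$ maps this lattice onto $c_0$, because of a telescoping sum. Evaluating along an increasing sequence of integers maps it into $\ell_1$, by the definition of the norm. These two facts give Theorem~\ref{thmL1}. They remain true when $\nat$ is replaced by a directed set, and Theorem~\ref{thmSchur} then follows from the Hahn--Banach theorem, whether or not $E$ is separable.

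The third theorem is the subject of Section~\ref{secCK}. Its necessity part goes back to \cite[Proposition 11.7]{dPW15}.

\begin{thm}\label{thmANR}
For a compact space $K$, the Banach lattice $C(K)$ is $1^+$-projective precisely when $K$ is an absolute neighbourhood retract.
\end{thm}

Sufficiency is proved in \cite{AMR20} by embedding $C(K)$ into a free Banach lattice, and most of the effort goes into checking that certain functions belong to that lattice. We solve the given lifting problem directly: inside a principal ideal it becomes the problem of extending a continuous map into $K$.

The closest earlier arguments are those of \cite{AMR19,AMR20}. The later papers \cite{AMRR21,KN26} apply these theorems by quoting \cite{AMR20}, and we know of no other proofs. Our choice of indices in Lemma~\ref{lemkey} is what remains of the selection of disjointly supported points in \cite[Lemma 2.3]{AMR19} and \cite[Lemma 2.1]{AMR20}. A version of that selection for families indexed by finite sets appears in \cite[Section 3]{AMRR21}. The norm we use is modelled on Jordan's variation and on the norm of the James space. Passing to a principal ideal is a standard device, and the Urysohn cut-off in Section~\ref{secCK} is also present in \cite{AMR20}. No result of \cite{AMR19,AMR20} is used below.

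\section{$\ell_1$-subsequences and the Schur property}\label{secSchur}

We begin with the lattice to which we shall lift. Let $D$ be a nonempty directed set; for Theorem~\ref{thmL1} the reader may take $D=\nat$ throughout. Denote by $N_D$ the Banach lattice of bounded nets $x\colon D\To\mathbb R$ that converge to $0$, with the supremum norm. Thus $N_\nat=c_0$. For a real function $y$ on $\{(\alpha,\beta)\in D^2:\alpha\leq\beta\}$, put
\[
\norm{y}=\sup\Big\{\sum_{j=1}^m|y(\alpha_j,\alpha_{j+1})| : m\in\nat,\ \alpha_1\leq\dots\leq\alpha_{m+1}\Big\}.
\]
Let $V_D$ consist of those $y$ with $\norm{y}<\infty$ for which the limits
\[
(Qy)(\alpha)=\lim_\beta y(\alpha,\beta)\qquad(\alpha\in D)
\]
exist and define an element $Qy$ of $N_D$.

\begin{lem}\label{lemV}
With the pointwise order, $V_D$ is a Banach lattice, and $Q\colon V_D\To N_D$ is a surjective lattice homomorphism.
\end{lem}

\begin{proof}
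The norm is monotone in $|y|$ and dominates the supremum norm. A Cauchy sequence $(y_n)$ therefore has a pointwise limit, and it converges in norm because a bound $\norm{y_n-y_k}\leq\varepsilon$ survives the pointwise limit in $k$. So the functions of finite norm form a Banach lattice. The conditions on the limits are preserved by linear combinations, absolute values and uniform convergence. Hence $V_D$ is a closed sublattice, and $Q$ is a lattice homomorphism.

For surjectivity it suffices to consider $x\geq0$ in $N_D$. The net $s(\alpha)=\sup_{\gamma\geq\alpha}x(\gamma)$ decreases to $0$. Define
\[
y(\alpha,\beta)=\big(x(\alpha)-s(\beta)\big)^+ .
\]
Then $0\leq y(\alpha,\beta)\leq s(\alpha)-s(\beta)$ for $\alpha\leq\beta$, so $\norm{y}\leq\norm{x}_\infty$ by telescoping. Also $\lim_\beta y(\alpha,\beta)=x(\alpha)$. Thus $y\in V_D$ and $Qy=x$.
\end{proof}

The next proof ends with two classical facts. By Schur's theorem, weakly Cauchy sequences in $\ell_1$ converge in norm \cite[Section 2.3]{AK}. By Rosenthal's theorem, a bounded sequence with no weakly Cauchy subsequence has an $\ell_1$-subsequence \cite[Theorem 10.2.1]{AK}. Remark~\ref{remelem} shows how to do without both.

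\begin{lem}\label{lemkey}
Let $X$ be an $\infty$-projective Banach lattice, $T\colon X\To N_D$ a lattice homomorphism and $\delta>0$. Suppose that $(u_\alpha)_{\alpha\in D}$ is bounded in $X$ and $(Tu_\alpha)(\alpha)>\delta$ for all $\alpha$. Then there are indices $\alpha_1\leq\alpha_2\leq\cdots$ and a lattice homomorphism $R\colon X\To\ell_1$ such that $(Ru_{\alpha_j})(j)>\delta$ for all $j$. Moreover, $(u_{\alpha_j})$ has an $\ell_1$-subsequence.
\end{lem}

\begin{proof}
By Lemma~\ref{lemV} there is a lattice homomorphism $S\colon X\To V_D$ with $Q\circ S=T$. In particular, $\lim_\beta(Su_\alpha)(\alpha,\beta)>\delta$ for each $\alpha$. Starting from any $\alpha_1$, we can therefore choose successively $\alpha_{j+1}\geq\alpha_j$ with
\[
(Su_{\alpha_j})(\alpha_j,\alpha_{j+1})>\delta .
\]
Put $Rx=\big((Sx)(\alpha_j,\alpha_{j+1})\big)_{j\in\nat}$. The definition of the norm of $V_D$ gives $\norm{Rx}_1\leq\norm{Sx}$, so $R$ is as required.

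The coordinates of any $v\in\ell_1$ tend to $0$, so $\liminf_j\|Ru_{\alpha_j}-v\|_1\geq\delta$. Hence $(Ru_{\alpha_j})$ has no norm convergent subsequence. By Schur's theorem $(u_{\alpha_j})$ has no weakly Cauchy subsequence, and Rosenthal's theorem applies.
\end{proof}

The first two theorems now follow by choosing $D$.

\begin{proof}[Proof of Theorem~\ref{thmL1}]
Apply Lemma~\ref{lemkey} with $D=\nat$ and $\delta=1/2$. The resulting $\ell_1$-sequence has distinct terms, so its indices increase strictly and it is a subsequence of $(u_n)$.
\end{proof}

\begin{cor}
Neither $c_0$ nor $\ell_p$, for $1<p<\infty$, is $\infty$-projective.
\end{cor}

\begin{proof}
The inclusion into $c_0$ is a lattice homomorphism, and the unit vectors of these spaces are weakly null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSchur}]
Suppose that some weakly null sequence in $E$ is not norm null. The set $U$ of its terms is then bounded but not totally bounded. Let $D$ be the set of finite-dimensional subspaces of $E$, directed by inclusion. Bounded subsets of these subspaces are totally bounded, so there is $\delta>0$ such that for each $F\in D$ some $u_F\in U$ has $\operatorname{dist}(u_F,F)>\delta$. The Hahn--Banach theorem gives $x_F^*\in E^*$ with
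\[
\norm{x_F^*}=1,\qquad x_F^*|_F=0,\qquad x_F^*(u_F)>\delta .
\]
Since $x_F^*(x)=0$ as soon as $F$ contains $x$, the formula $x\mapsto(x_F^*(x))_{F\in D}$ defines an operator from $E$ into $N_D$. Extend it to a lattice homomorphism $T\colon FBL[E]\To N_D$. Lemma~\ref{lemkey}, applied to the vectors $\phi(u_F)$, yields an $\ell_1$-sequence in $\phi(U)$. But every sequence of distinct elements of $\phi(U)$ is weakly null, which is a contradiction.
\end{proof}

\begin{rem}\label{remelem}
The last assertion of Lemma~\ref{lemkey} also follows from the usual gliding hump. Write $v_j=Ru_{\alpha_j}$. Along some infinite set $M\subset\nat$, the bounded sequence $(v_j)$ converges coordinatewise to a vector $v\in\ell_1$. Choose $j_1<j_2<\cdots$ in $M$, each so large that all the sums
\[
\sum_{i\geq j_1}|v(i)|,\qquad \sum_{i<m}|v_{j_m}(j_i)-v(j_i)|,\qquad \sum_{i\geq j_{m+1}}|v_{j_m}(i)|
\]
are less than $\delta/4$. Then $v_{j_m}(j_m)>\delta$ and $\sum_{i\neq m}|v_{j_m}(j_i)|<3\delta/4$. Hence, for finitely supported scalars $(a_m)$,
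\[
\norm{R}\,\Big\|\sum_m a_mu_{\alpha_{j_m}}\Big\|\geq\sum_i\Big|\sum_m a_mv_{j_m}(j_i)\Big|\geq\frac\delta4\sum_m|a_m| .
\]
The upper $\ell_1$-estimate holds because $(u_\alpha)$ is bounded.
\end{rem}

\section{Projective lattices of continuous functions}\label{secCK}

We first fix the topological notion involved and record the standard facts that we need.

\begin{defn}
A compact space $K$ is an \textit{absolute neighbourhood retract} (ANR) if, in every compact space containing it, $K$ is a retract of one of its open neighbourhoods.
\end{defn}

\begin{lem}\label{lemext}
Let $K$ be an ANR and $F$ a closed subset of a compact space $\Omega$. Every continuous map $\tau\colon F\To K$ extends to a continuous map from an open neighbourhood of $F$ into $K$.
\end{lem}

\begin{proof}
Regard $K$ as a subset of a cube $[0,1]^\Gamma$, and let $r\colon W\To K$ be a retraction defined on an open neighbourhood of $K$. Tietze's theorem, applied to each coordinate, extends $\tau$ to a continuous map $\sigma\colon\Omega\To[0,1]^\Gamma$. Take $r\circ\sigma$ on $\sigma^{-1}(W)$.
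\end{proof}

The following can be found in \cite[II.7, III.1 and III.9]{Sch}.
\begin{enumerate}[(a)]
\item (Kakutani) Let $e>0$ belong to a Banach lattice $X$, and let $X_e$ be the ideal of those $x$ with $|x|\leq ce$ for some $c\geq0$. Normed by the least such $c$, it is lattice isometric to a space $C(\Omega)$, with $\Omega$ compact and $e$ corresponding to $\one$.
\item Every closed ideal of $C(\Omega)$ consists of the functions vanishing on some closed set $F$. The quotient by this ideal is $C(F)$, and the quotient map is restriction.
\item A lattice homomorphism $C(K)\To C(F)$ that sends $\one$ to $\one$ has the form $h\mapsto h\circ\tau$ for a continuous map $\tau\colon F\To K$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmANR}]
Let $K$ be an ANR, $Q\colon X\To X/J$ a quotient map, $T\colon C(K)\To X/J$ a nonzero lattice homomorphism and $\varepsilon>0$. Choose $e\in X$ with $Qe=T\one$ and $\norm{e}\leq(1+\varepsilon)\norm{T}$. Replacing $e$ by $|e|$, we may assume that $e>0$. The range of $T$ lies in $Q(X_e)$. Indeed, if $\norm{h}_\infty\leq1$ and $Qx=Th$, then $|Th|\leq Qe$, so $Q$ also sends $(x\wedge e)\vee(-e)$ to $Th$.

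Identify $X_e$ with $C(\Omega)$ by (a). Its inclusion in $X$ is a lattice homomorphism of norm $\norm{e}$, so $J\cap X_e$ is a closed ideal of $C(\Omega)$. By (b), the vector lattice $Q(X_e)$ is identified with $C(F)$ for a closed set $F\subset\Omega$, in such a way that $Qg=g|_F$ for $g\in C(\Omega)$. Now $T$ maps $C(K)$ into $C(F)$ and $T\one=\one$. By (c), $Th=h\circ\tau$ for a continuous map $\tau\colon F\To K$.

Use Lemma~\ref{lemext} to extend $\tau$ to an open set $U\supset F$. Take a continuous function $u\colon\Omega\To[0,1]$ that equals $1$ on $F$ and $0$ outside $U$, and put
\[
\hat Th=\begin{cases}u\cdot(h\circ\tau)&\text{on }U,\\ 0&\text{on }\Omega\setminus U.\end{cases}
\]
This function is continuous on $U$, and it is continuous at the remaining points because $|\hat Th|\leq\norm{h}_\infty u$. So $\hat T$ is a lattice homomorphism from $C(K)$ into $C(\Omega)\subset X$. Restricting to $F$ gives $Q\circ\hat T=T$. Finally, $|\hat Th|\leq\norm{h}_\infty e$ in $X$, whence $\|\hat T\|\leq\norm{e}\leq(1+\varepsilon)\norm{T}$.

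For completeness we include the known converse (see \cite[Proposition 11.7]{dPW15} and \cite{KN26}), which only requires $C(K)$ to be $\infty$-projective. Let $K$ lie in a compact space $\Omega$. Lifting the identity of $C(K)$ through the restriction map gives a lattice homomorphism $S\colon C(K)\To C(\Omega)$ with $(Sh)|_K=h$. The set $L=\{S\one\geq1/2\}$ is a compact neighbourhood of $K$. By (c), there is a continuous map $r\colon L\To K$ such that $Sh/S\one=h\circ r$ on $L$ for all $h$. For $k\in K$ this says that $h(k)=h(r(k))$ for all $h$, so $r(k)=k$. Thus $r$ retracts the interior of $L$ onto $K$.
\end{proof}

\section{Problems}

Nothing in this section is needed above. We point out that Lemma~\ref{lemkey} also answers two questions from \cite{AMR20}. The first, raised in its introduction, is whether the converse of Theorem~\ref{thmSchur} can fail for a separable space.

\begin{prop}
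There is a separable Banach space $E$ with the Schur property such that $FBL[E]$ is not $\infty$-projective.
\end{prop}

\begin{proof}
Bourgain and Delbaen \cite{BD80} constructed a separable infinite-dimensional $\mathcal L_\infty$-space $E$ with the Schur property. Every operator from an $\mathcal L_\infty$-space into $\ell_1$ is $2$-summing \cite[Theorem 4.3]{LP68}, hence weakly compact, hence compact by Schur's theorem. If $FBL[E]$ were $\infty$-projective, the construction in the proof of Theorem~\ref{thmSchur}, with the unit ball of $E$ in place of $U$, would give a noncompact operator $R\circ\phi\colon E\To\ell_1$.
\end{proof}

The second question is \cite[Problem 2]{AMR20}.

\begin{prop}
Every infinite-dimensional $\infty$-projective Banach lattice $X$ has a subspace isomorphic to $\ell_1$.
\end{prop}

\begin{proof}
Let $H$ be the set of real lattice homomorphisms of norm one on $X$. Every Banach lattice is a quotient of a free Banach lattice over a set, and the latter is a lattice of real functions \cite{dPW15}. By projectivity $X$ embeds in such a lattice, so $H$ separates the points of $X$.

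Suppose that for each $e\in X_+$ there is $\psi_e\in H$ with $\psi_e(e)<1$. Then $|\psi_e(x)|\leq1/n$ whenever $e\geq n|x|$. Thus $x\mapsto(\psi_e(x))_e$ is a lattice homomorphism into $N_D$, for $D=X_+$. Choose unit vectors $u_e$ with $\psi_e(u_e)>1/2$ and apply Lemma~\ref{lemkey}.

Otherwise some $e\in X_+$ satisfies $\psi(e)\geq1$ for all $\psi\in H$. If $\norm{x}\leq1$, every $\psi\in H$ vanishes at $(|x|-e)^+$, so $|x|\leq e$. Hence $X=X_e$ is lattice isomorphic to some $C(K)$, with $K$ infinite. By the last part of the proof of Theorem~\ref{thmANR}, $K$ is a retract of an open subset $W$ of a cube. Finitely many convex subsets of $W$ cover $K$, and their images under the retraction are connected and cover $K$. One of these images has more than one point, so Urysohn's lemma gives a continuous map of $K$ onto $[0,1]$. Therefore $C(K)$ contains a copy of $C[0,1]$, and so a copy of $\ell_1$.
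\end{proof}

In Section~\ref{secSchur}, projectivity was tested only against the maps $Q\colon V_D\To N_D$. We do not know whether these maps suffice in the free case.

\begin{prob}
Suppose that, for every directed set $D$, each operator from the Banach space $E$ into $N_D$ lifts through $Q$ to an operator into $V_D$. Is $FBL[E]$ then $\infty$-projective?
\end{prob}

\end{document}
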